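# Thermal drag and the growth laws of microcanonical coarsening in long-range interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how energy conservation changes late-time coarsening in $\phi^4$ models with couplings $r^{-(d+\sigma)}$, $0<\sigma<1$. A domain wall carries an entropy cloud with a power-law tail, so it cannot move without transporting heat. We derive energy-conserving sharp-wall equations that contain this effect and prove two theorems about them. If heat diffuses, as expected for $d\ge2$, a droplet shrinks with dynamical exponent $z=\max(3/2,\,1+\sigma)$, which differs from the canonical value for $\sigma<1/2$. On the chain, where heat can travel faster, the walls follow the canonical trajectories, annihilations included, with a clock slowed by an explicit and at most logarithmic factor. Neither case gives the exponent $z=2$ inferred earlier from simulations.

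## 1. Introduction

After a quench below its critical point, a ferromagnet orders through the growth of domains. According to the scaling hypothesis, the late-time pattern has a single length $L(t)\sim t^{1/z}$. The growth law then follows from the time that walls a distance $L$ apart need to move by a fraction of $L$.

For couplings $r^{-(d+\sigma)}$ with $0<\sigma<1$ and a heat bath, this reasoning gives $z=1+\sigma$ [1,2]. Simulations support that value [3,4], and the underlying interface motion has been derived from the nonlocal Allen–Cahn equation [5].

Less is known about isolated systems. Staniscia, Bachelard, Dauxois and De Ninno [6] simulated the Hamiltonian $\phi^4$ chain and fitted $z=2\sigma$ at early times and $z=2$ at late times. They attributed the latter to diffusion of the heat released by annihilating walls. We know of no analytical treatment of this problem.

Several ingredients are available. Umantsev [7] showed that a short-range wall without latent heat feels a thermal drag, which only rescales its mobility. Démery and Dean [8] computed the drag on an inclusion moving through a diffusive field. Scale-dependent friction is known to slow coarsening in XY models [9], and has been proposed for kagome spin ice [10].

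In this letter we show that long-range forces can make the thermal drag diverge, and we find the resulting growth laws:

| Heat transport | $\sigma<1/2$ | $\sigma=1/2$ | $\sigma>1/2$ |
|---|---|---|---|
| Heat bath [1,2] | $t^{1/(1+\sigma)}$ | $t^{2/3}$ | $t^{1/(1+\sigma)}$ |
| Isolated, Fourier's law, any $d$ | $t^{2/3}$ | $(t/\ln t)^{2/3}$ | $t^{1/(1+\sigma)}$ |
| Isolated chain, law (6) | $(t/\ln t)^{1/(1+\sigma)}$ | $(t/\ln\ln t)^{2/3}$ | $t^{1/(1+\sigma)}$ |

Sections 2 and 3 obtain hydrodynamic equations by local-equilibrium arguments, which are physical derivations and not proofs. The theorems of Section 5 are rigorous statements about those equations. The table follows from the theorems under the scaling hypothesis.

## 2. The $\phi^4$ model

We consider
$$H=\sum_i\Big(\frac{p_i^2}{2}+\frac{q_i^4-q_i^2}{4}\Big)-\frac12\sum_{i\ne j}J(r_i-r_j)\,q_iq_j ,$$
with $J(r)\simeq J_0r^{-d-\sigma}$. The chain of [6] is the case $d=1$. The energy fixes a final temperature $0<T<T_c$, with magnetization $m(T)$ and specific heat $c$.

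At late times the local magnetization is $m\,u(x)$, where $u=\pm1$ changes sign on a set $S$ of walls. We smooth the core of the coupling, $J(x)=J_0(1+|x|^2)^{-(d+\sigma)/2}$, and define
$$\Phi(x)=\int J(x-y)\,\mathbf 1[u(y)\ne u(x)]\,dy .$$
The reversed domains lower the field along the local magnetization by $2m\Phi$, and they cost a free energy $E=m^2\int\Phi$. By the Maxwell relation $\partial s/\partial h=\partial m/\partial T$, they also raise the entropy density by $\lambda\Phi/T$, where
$$\lambda=-T\,\frac{d(m^2)}{dT}>0 .$$
At distance $r$ from a wall, $\Phi\sim r^{-\sigma}$. This is the entropy cloud.

Let the wall point $y$ move with normal velocity $v(y)$ into the side where $u=u_+$. Differentiation gives $\dot E=-\int_SvF\,dS$ and $\partial_t\Phi=\int_Sv\,\varphi_y\,dS$, with
$$F(y)=-2m^2u_+(J*u)(y),\qquad \varphi_y(x)=u_+u(x)J(x-y)-\frac{F(y)}{2m^2}\delta(x-y).\tag{1}$$

Let $T+\theta(x,t)$ be the local temperature. Heat is absorbed by the cloud, released at the walls at rate $Fv$, and conducted by an operator $\mathcal K$ with Fourier symbol $K(k)\ge0$, $K(0)=0$:
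$$c\,\partial_t\theta=-\mathcal K\theta-\int_Sv\,b_y\,dS,\qquad b_y=\lambda\varphi_y-F(y)\,\delta(\cdot-y).\tag{2}$$
This conserves the energy $\int[c\theta+(m^2+\lambda)\Phi]$ exactly.

To second order in $\theta$, the entropy is a constant minus $A/T$, where $A=E+(c/2T)\int\theta^2$. As in phase-field theory [11], we take $v$ proportional to its conjugate force in the entropy production. With $\langle f,g\rangle=\int fg$ and a finite friction $\gamma>0$,
$$\gamma v(y)=F(y)+\frac1T\langle b_y,\theta\rangle .\tag{3}$$
Equations (2) and (3) give the exact identity
$$-\dot A=P:=\gamma\int_Sv^2\,dS+\frac1T\langle\theta,\mathcal K\theta\rangle .\tag{4}$$

The mechanism proposed in [6] is included: annihilating walls heat their surroundings through (2), and temperature differences drive the walls through (3). Thermal noise is omitted, as in [2].

## 3. Scaling of the drag on a wall

For an isolated wall in $d=1$, $b_y=b(\cdot-y)$ with $b(x)=\lambda\,\mathrm{sgn}(x)J(x)$. As $k\to0$,
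$$|\hat b(k)|\simeq2\lambda J_0I_\sigma|k|^\sigma,\qquad I_\sigma=\int_0^\infty\frac{\sin x}{x^{1+\sigma}}\,dx .$$
At constant velocity, (2) gives $\hat\theta=-v\,\hat b\,e^{-ikvt}/(K-ickv)$. The drag is therefore, as in [8],
$$F_{\rm th}(v)=\frac vT\int\frac{dk}{2\pi}\,\frac{|\hat b|^2K}{K^2+c^2k^2v^2}.$$

For Fourier's law $K=\kappa k^2$ and $\sigma<1/2$, the linear friction coefficient diverges. At small $v$ one finds instead
$$F_{\rm th}\simeq\frac{2\lambda^2J_0^2I_\sigma^2}{cT\cos\pi\sigma}\Big(\frac{cv}{\kappa}\Big)^{2\sigma}.\tag{5}$$
Balancing (5) against $F\sim L^{-\sigma}$ suggests $v\sim L^{-1/2}$ and $z=3/2$. This balance assumes steady motion. The proofs below do not.

The coupling $J$ also exchanges heat directly between distant sites, which we compute as in radiative transfer [12]. Let $a''(\omega)$ be the dissipative part of the bulk susceptibility. The fluctuations at $y$ have spectrum $2T_ya''/\omega$. To order $J^2$ they deliver to $x$ the power $GJ(x-y)^2T_y$, where $G=\pi^{-1}\int a''(\omega)^2d\omega$. Subtracting the reverse flow gives
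$$K(k)=\kappa k^2+G\int J(x)^2(1-\cos k\cdot x)\,dx .\tag{6}$$
At small $k$ this is Fourier's law for $d\ge2$, and for $d=1$ with $\sigma>1/2$. For $d=1$ and $\sigma<1/2$ it gives $K\sim|k|^{1+2\sigma}$.

These exponents agree with those of Nishikawa and Saito for spin systems [13]. Simulations of the $\phi^4$ chain were instead fitted by $K\sim|k|^{1+\sigma}$ [14]. Theorem 2 covers both laws.

## 4. Langevin dynamics

A bath imposes $\theta=0$, so $\gamma v=F$. On the line, let $W(r)=\int_r^\infty J$. For an even number of walls $x_1<\dots<x_n$, (1) becomes
$$F_i=4m^2\sum_{j\ne i}e_{ij}\,\mathrm{sgn}(x_j-x_i)\,W(|x_j-x_i|),\qquad e_{ij}=(-1)^{i-j+1}.$$
Setting $x_i=L\xi_i$ and $t=\gamma L^{1+\sigma}s$, and letting $L\to\infty$, gives the defect dynamics of [1,2]:
$$\frac{d\xi_i}{ds}=f_i(\xi):=\frac{4m^2J_0}{\sigma}\sum_{j\ne i}e_{ij}\,\frac{\mathrm{sgn}(\xi_j-\xi_i)}{|\xi_j-\xi_i|^{\sigma}} .\tag{7}$$
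Neighbours annihilate when they meet. The rescaling shows that $z=1+\sigma$.

## 5. Hamiltonian dynamics

The following theorems hold for every solution of (2)–(3) with piecewise continuous wall velocities. Constants in $\lesssim$ and $\asymp$ do not depend on $L$, which is large. In the proofs we choose units with $c=T=1$. Using (4) to bound rates of coarsening is in the spirit of Kohn and Otto [15].

### 5.1 Diffusing heat

**Theorem 1.** *Let $d\ge1$ and $K=\kappa k^2$. Start from a spherical droplet of radius $L$ and a radial temperature field with $|\theta_0|\lesssim L^{-\sigma}$ and $\int\theta_0^2\lesssim L^{d-2\sigma}$. The first time $\tau$ at which the radius equals $L/2$ satisfies*
$$\tau\asymp\begin{cases}L^{3/2},&\sigma<1/2,\\ L^{3/2}\ln L,&\sigma=1/2,\\ L^{1+\sigma},&\sigma>1/2.\end{cases}$$

The allowed $\theta_0$ has the size expected from the heat left by earlier domains. With $Z(\ell)=\int_0^\ell(1+r)^{-2\sigma}dr$, the claim reads $\tau\asymp L^{1+\sigma}Z(L^{1/2})$.

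**Proof.** Take $\kappa=1$, and let $R(t)$ be the radius and $S_R$ the sphere. By (1), $F=-f(R)$, where $f/4m^2$ is the integral of $J(\cdot-y)$ over the region between the droplet and its tangent plane at $y$. At distance $r<2R$ from $y$, this region fills a fraction $O(r/R)$ of the solid angle. Beyond $2R$ it fills one half.

Hence $f\asymp R^{-\sigma}$ and $E'(R)\asymp R^{d-1-\sigma}$. Up to time $\tau$, (4) then gives $R\le2L$ and
$$\|\theta\|_2^2+\int_0^\tau P\,dt\lesssim L^{d-\sigma},\qquad P\asymp L^{d-1}\dot R^2+\|\nabla\theta\|_2^2 .\tag{8}$$

Let $B_R=\int_{S_R}b_y\,dS$. Then $B_R=\partial_R\Psi_R$, with $\Psi_R=\lambda\Phi+f(|x|)\mathbf 1[L/2<|x|<R]$. The equations become
$$\partial_t(\theta+\Psi_R)=\Delta\theta,\qquad |S_R|(\gamma\dot R+f)=\langle B_R,\theta\rangle .\tag{9}$$

*Step 1: smoothing estimates.* The heat kernel $p_s$ satisfies
$$\int_{S_r}p_s(x-y)\,dS\lesssim s^{-1/2},\qquad \int_{S_r}|\nabla p_s(x-y)|\,dS\lesssim s^{-1},$$
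uniformly in $x$ and $r$. Since $|\Psi_R(x)|\lesssim\mathrm{dist}(x,S_R)^{-\sigma}$ and $\sigma<1$, we obtain $\|e^{s\Delta}\Psi_R\|_\infty\lesssim s^{-\sigma/2}$ and $\|\Delta e^{s\Delta}\Psi_R\|_\infty\lesssim s^{-1-\sigma/2}$. Duhamel's formula,
$$\theta(t)=e^{t\Delta}(\theta_0+\Psi_L)-\Psi_{R(t)}-\int_0^t\Delta e^{t'\Delta}\Psi_{R(t-t')}\,dt',$$
therefore gives
$$\|e^{s\Delta}\theta(t)\|_\infty\lesssim s^{-\sigma/2}\qquad(s\le L^2).\tag{10}$$

Each $b_y$ has integral $O(L^{-\sigma})$ and is bounded by $\lambda J(\cdot-y)$ away from $y$. In $e^{s\Delta}b_y$, replace $p_s(x-y-w)$ by $p_s(x-y)$. The error, integrated over $x$ or over $y\in S_R$, gains a factor $\min(1,|w|/\sqrt s)$. Since $\int J(w)\min(1,|w|/\sqrt s)\,dw\lesssim(1+s)^{-\sigma/2}$, we get for $s\le L^2$
$$\|e^{s\Delta}B_R\|_1\lesssim L^{d-1}(1+s)^{-\sigma/2},\qquad\|e^{s\Delta}B_R\|_\infty\lesssim s^{-1/2}(1+s)^{-\sigma/2}.\tag{11}$$

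*Step 2: upper bound.* Split $B_R$ at a length $\ell\le L$. By (10) and (11),
$$|\langle e^{\ell^2\Delta}B_R,\theta\rangle|=|\langle e^{\ell^2\Delta/2}B_R,e^{\ell^2\Delta/2}\theta\rangle|\lesssim L^{d-1}\ell^{-2\sigma}.$$
For the remainder, use $(1-e^{-\ell^2k^2})^2/k^2\le\int_0^{\ell^2}e^{-sk^2}ds$ and (11):
$$|\langle(1-e^{\ell^2\Delta})B_R,\theta\rangle|^2\le\|\nabla\theta\|_2^2\int_0^{\ell^2}\|e^{s\Delta/2}B_R\|_2^2\,ds\lesssim L^{d-1}Z(\ell)P .$$
The force balance in (9) now gives
$$L^{d-1-\sigma}\lesssim L^{d-1}\ell^{-2\sigma}+\big(L^{d-1}Z(\ell)P\big)^{1/2}.$$
Take $\ell$ to be a large constant times $L^{1/2}$, so that the first term on the right is absorbed. Then $P\gtrsim L^{d-1-2\sigma}/Z(L^{1/2})$ at all times before $\tau$. By (8), $\tau\lesssim L^{1+\sigma}Z(L^{1/2})$.

*Step 3: lower bound for $\sigma>1/2$.* By (8), $L/2\le\int|\dot R|\,dt\lesssim(\tau L^{1-\sigma})^{1/2}$. Hence $\tau\gtrsim L^{1+\sigma}$.

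*Step 4: test functions.* Fix a smooth nonzero bump $\phi\ge0$ supported in $(1,2)$, and let $\nu=x/|x|$. For $\rho\in[L/2,2L]$ and $1\le\ell\le L^{1/2}$, set
$$\chi_{\rho,\ell}=\nabla\cdot\Big[\ell\,\nu\,\phi\Big(\frac{|x|-\rho}{\ell}\Big)\Big].$$
Integration by parts and direct estimation give
$$|\langle\chi_{\rho,\ell},\theta\rangle|\lesssim(L^{d-1}\ell^3P)^{1/2},\qquad\|\nabla\chi_{\rho,\ell}\|_2^2\lesssim L^{d-1}/\ell .\tag{12}$$

Suppose $\rho-\ell\le R\le\rho$. On the support of $\chi_{\rho,\ell}$ we have $B_R=\lambda\int_{S_R}J(x-y)\,dS$. Every $y$ contributes positively to $-\nu\cdot\nabla B_R$, and those within $4\ell$ of $x$ contribute $\gtrsim\ell^{-2-\sigma}$ in total. Integrating by parts,
$$\langle\chi_{\rho,\ell},B_R\rangle\gtrsim L^{d-1}\ell^{-\sigma}.\tag{13}$$

*Step 5: lower bound for $\sigma<1/2$.* A *crossing* of $[\rho-\ell,\rho]\subset[L/2,L]$ is a time interval during which $R$ stays in this range and goes from its top to its bottom. Call it *fast* if it lasts at most $\ell^2$. If the range is subdivided, a crossing contains non-overlapping crossings of all the pieces: take the first arrival at the bottom of each piece and the last preceding visit to its top.

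Fix a multiple $M$ of 4 with $M^{2\sigma}\ge4$. We claim that every fast crossing with $\ell=M^j\le L^{1/2}$ dissipates
$$D:=\int P\,dt\ge c_0L^{d-1}\ell^{1-2\sigma},\tag{14}$$
with $c_0>0$ independent of $j$ and $L$. For $j=0$ this follows from $P\gtrsim L^{d-1}\dot R^2$. For the inductive step, divide the range into $M$ equal pieces.

If all pieces in the top quarter, or all in the bottom quarter, are crossed fast, then
$$D\ge\frac M4\,c_0L^{d-1}(\ell/M)^{1-2\sigma}\ge c_0L^{d-1}\ell^{1-2\sigma}.$$

Otherwise both quarters contain a crossing that lasts longer than $(\ell/M)^2$. There are then times $t_1<t_2$ with
$$R(t_1)\ge\rho-\ell/4,\qquad R(t_2)\le\rho-3\ell/4,\qquad P(t_1),\,P(t_2)\le M^2D/\ell^2 .$$
Testing (9) with $\chi=\chi_{\rho,\ell}$ gives
$$\int_{R(t_2)}^{R(t_1)}\langle\chi,B_R\rangle\,dR=\langle\chi,\theta(t_2)-\theta(t_1)\rangle+\int_{t_1}^{t_2}\langle\nabla\chi,\nabla\theta\rangle\,dt .$$
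By (13), the left side is $\gtrsim L^{d-1}\ell^{1-\sigma}$. By (12) and $t_2-t_1\le\ell^2$, the right side is $\lesssim(L^{d-1}\ell D)^{1/2}$. The constants involve neither $j$ nor $c_0$, so (14) holds if $c_0$ is small enough.

Now choose $\ell=M^j\in(\varepsilon L^{1/2}/M,\,\varepsilon L^{1/2}]$. Halving the radius requires $\lfloor L/2\ell\rfloor$ crossings. By (8) and (14), at most $C\varepsilon^{2\sigma}L/\ell$ of them are fast. For small $\varepsilon$, at least half therefore last longer than $\ell^2$, and $\tau\gtrsim L\ell\asymp L^{3/2}$.

*Step 6: lower bound for $\sigma=1/2$.* Let $\chi=\sum_\ell\ell^{1/2}\chi_{R(t),\ell}$, summed over $\ell=2^j\le L^{1/2}$. The supports are disjoint, so
$$\langle\chi,B_R\rangle\gtrsim L^{d-1}\ln L,\qquad\|\nabla\chi\|_2^2\lesssim L^{d-1}\ln L,\qquad\|\chi\|_2^2\lesssim L^d .$$
Integration by parts also gives $|\langle\partial_R\chi,\theta\rangle|\lesssim(L^dP)^{1/2}$. From (9),
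$$-\dot R\,\langle\chi,B_R\rangle=\frac{d}{dt}\langle\chi,\theta\rangle-\dot R\,\langle\partial_R\chi,\theta\rangle+\langle\nabla\chi,\nabla\theta\rangle .$$
Since $\langle\chi,B_R\rangle$ depends only on $R$, integrating up to $\tau$ and using (8) gives
$$L^d\ln L\lesssim L^{d-1/4}+L^d+(\tau L^{2d-3/2}\ln L)^{1/2}.$$
Hence $\tau\gtrsim L^{3/2}\ln L$. ∎

### 5.2 The chain

In $d=1$, assume that $K$ is even and nondecreasing in $|k|$, and that for some $\kappa>0$
$$K(k)\ge\kappa k^2\ \text{ for all }k,\qquad K(k)\ge\kappa|k|^{1+2\sigma}\ \text{ for }|k|\le1.\tag{15}$$
This includes (6), which is monotone because $J^2$ is a mixture of Gaussians. It also includes $K=\kappa(k^2+|k|^{1+\sigma})$. Define
$$\zeta(Q)=\gamma+\frac1T\int_{|k|>Q}\frac{dk}{2\pi}\frac{|\hat b(k)|^2}{K(k)},\qquad\zeta_L=\zeta(L^{-1/2})\lesssim\ln L .$$

**Theorem 2.** *Let $\xi(s)$, $0\le s\le s_*$, solve (7) for a fixed even number of walls, with only binary collisions, at distinct times less than $s_*$. Start (2)–(3) from $x_i=L\xi_i(0)$ and $\theta=0$. Then, as $L\to\infty$,*
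$$L^{-1}x_i(\zeta_LL^{1+\sigma}s)\to\xi_i(s)$$
*uniformly while the wall exists in both systems. The same pairs annihilate, and the rescaled annihilation times converge.*

Energy conservation thus replaces $\gamma$ by $\zeta_L$ and changes nothing else at leading order. For example, a single domain of length $L$ lives for a time
$$\tau\simeq\frac{\sigma\,\zeta_L\,L^{1+\sigma}}{8(1+\sigma)m^2J_0}.$$

For the law (6), $\zeta_L$ has a finite limit when $\sigma>1/2$. For $\sigma<1/2$ one has $K\simeq2GJ_0^2I_{2\sigma}|k|^{1+2\sigma}/(1+2\sigma)$, and for $\sigma=1/2$ one has $K\simeq GJ_0^2k^2\ln(1/|k|)$. Hence
$$\zeta_L\simeq\frac{(1+2\sigma)\lambda^2I_\sigma^2}{\pi TG\,I_{2\sigma}}\ln L\quad(\sigma<\tfrac12),\qquad\zeta_L\simeq\frac{8\lambda^2}{TG}\ln\ln L\quad(\sigma=\tfrac12).$$
These amplitudes contain only bulk equilibrium quantities, and $\gamma$ has dropped out. If instead $K\sim|k|^{1+\sigma}$, as in [14], $\zeta_L$ stays bounded for every $\sigma$.

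**Proof.** Choose $\delta>0$ such that the second smallest gap of $\xi$, if there is one, always exceeds $2\delta$. Stop the evolution at $t_*=s_*\zeta_LL^{1+\sigma}$, or earlier if the second smallest gap of $x$ reaches $\delta L$. Let $g(t)$ be the smallest gap. By (4),
$$\|\theta\|_2^2+\int P\,dt\lesssim L^{1-\sigma},\qquad|\dot x_i|\lesssim P^{1/2}.$$

Put $\eta=\sigma^2/10$. Call a time *bad* if $P>L^{-2\sigma+\eta}$, and *good* otherwise. Then
$$|{\rm bad}|\lesssim L^{1+\sigma-\eta},\qquad\int_{\rm bad}P^{1/2}dt\lesssim L^{1-\eta/2},\qquad\int P^{1/2}dt\lesssim L\sqrt{\ln L}.\tag{16}$$

We use one elementary Fourier bound. Suppose $h$ is monotone on an interval with endpoint $a$, vanishes outside it, and satisfies $|h|\lesssim|x-a|^{-\sigma}$. Splitting the integral at distance $1/|k|$ from $a$ gives $|\hat h|\lesssim|k|^{\sigma-1}$. Both $\Phi$ and $xb(x)$ are finite sums of such functions, so
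$$|\hat\Phi|+|\hat b'|\lesssim|k|^{\sigma-1},\qquad|\hat b|\lesssim\min(|k|^\sigma,|k|^{-1}).\tag{17}$$

Write $b_{x_i}=b(\cdot-x_i)+r_i$. By (1), the measures $r_i$ and $\lambda\varphi_{x_i}-b(\cdot-x_i)$ have total variation $\lesssim(1+g)^{-\sigma}$.

*Step 1: gaps are large at good times.* Split a Fourier integral at some wave number, and apply Cauchy–Schwarz with $\|\theta\|_2$ below it and with $\langle\theta,\mathcal K\theta\rangle$ above it. Splitting at $L^{-3}$ and at $L^{-1+\sigma/2}$ respectively gives
$$|\langle b(\cdot-x_i),\theta\rangle|\lesssim(P\ln L)^{1/2}+L^{-1},\qquad\|\theta\|_\infty\lesssim L^{-\sigma/4}+L^{\sigma-\sigma^2/2}P^{1/2}.\tag{18}$$
In particular $\|\theta\|_\infty=o(1)$ at good times.

A wall that bounds the smallest gap has $|F_i|\ge4m^2W(g)-CL^{-\sigma}$, and $W(g)\asymp(1+g)^{-\sigma}$. In (3), the term $\langle r_i,\theta\rangle$ is $o(W(g))$ and can be absorbed. Thus
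$$g^{-\sigma}\lesssim L^{-\sigma+\eta}\quad\text{at good times},\tag{19}$$
and so $g\gtrsim L^{9/10}$ at those times.

*Step 2: the released heat.* The heat released at the walls has Fourier transform
$$\sum_iF_i\dot x_ie^{-ikx_i}=4m^2\sum_{i<j}e_{ij}W(x_j-x_i)\big(\dot x_ie^{-ikx_i}-\dot x_je^{-ikx_j}\big).$$
For close pairs this is nearly a time derivative. Define
$$\hat N=-4m^2\sum_{i<j}e_{ij}\,e^{-ikx_i}\,\mathbf 1[x_j-x_i<1/|k|]\int_{x_j-x_i}^{1/|k|}W(r)\,dr ,$$
and add $\partial_t\hat N$ to the released heat.

A pair at distance $r>1/|k|$ then contributes $O(r^{-\sigma})$ times a velocity. For $r<1/|k|$ the leading terms cancel, leaving $O(|k|rW(r)+|k|^\sigma)=O(|k|^\sigma)$ times a velocity. With $\Psi=\lambda\Phi+N$, equation (2) becomes, between annihilations,
$$\partial_t(\theta+\Psi)=-\mathcal K\theta+Y,\qquad|\hat\Psi|\lesssim|k|^{\sigma-1},\qquad|\hat Y|\lesssim\min(|k|^\sigma,g^{-\sigma})P^{1/2}.\tag{20}$$

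There are boundedly many annihilations. Solving (20) and integrating by parts between them gives
$$|\hat\theta(k,t)|\lesssim|k|^{\sigma-1}+\int_0^te^{-K(t-t')}|\hat Y(k,t')|\,dt' .\tag{21}$$

*Step 3: an identity for the velocity.* Fix $\varepsilon\in(0,1)$ and put $Q=\varepsilon L^{-1/2}$. Let $b^<$ be the part of $b$ with $|k|<Q$. Define a corrector $\chi$ by $\hat\chi=\hat b\,\mathbf 1[|k|>Q]/K$, so that $b=b^<+\mathcal K\chi$. A subscript $i$ on $\chi$ or $b^<$ denotes translation by $x_i$. Substituting (20) into (3) gives
$$\begin{aligned}\big(\gamma+\langle\chi_i',\Psi\rangle\big)\dot x_i={}&F_i+\langle r_i,\theta\rangle+\langle b_i^<,\theta\rangle+\langle\chi_i,Y\rangle\\&-\dot x_i\langle\chi_i',\theta\rangle-\frac d{dt}\langle\chi_i,\theta+\Psi\rangle .\end{aligned}\tag{22}$$

*Step 4: estimates.* We integrate (22) over any time interval on which wall $i$ exists, and treat the terms in turn.

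(a) *The friction coefficient.* By (15), (17) and (20), $|\langle\chi_i',\Psi\rangle|\lesssim\ln L$ at all times. At good times $g>1/Q$, so $\hat N=0$ on the support of $\hat\chi$. Translation invariance gives $\partial_x\Phi=-\sum_j\varphi_{x_j}$, and hence
$$\langle\chi_i',\Psi\rangle=\sum_j\langle\chi_i,b(\cdot-x_j)\rangle+O(g^{-\sigma}\|\chi\|_\infty),\qquad\|\chi\|_\infty\lesssim Q^{-\sigma}.$$
The term $j=i$ equals $\zeta(Q)-\gamma$. By (17) and the monotonicity of $K$, the function $|\hat b|^2/K$ has supremum and total variation $O(1/Q)$ on $[Q,\infty)$. The terms $j\neq i$ are therefore $O(1/(Qg))$.

Both errors are negative powers of $L$. By (16), the left side of (22) integrates to $\zeta(Q)\Delta x_i+o(L)$.

(b) *The force.* At good times, (18) and (19) give
$$|\langle r_i,\theta\rangle|\lesssim L^{-\sigma+\eta}\big(L^{-\sigma/4}+L^{(\eta-\sigma^2)/2}\big).$$
At bad times, (3) and (18) give $|F_i+\langle r_i,\theta\rangle|\lesssim(P\ln L)^{1/2}+L^{-1}$. These two terms of (22) thus integrate to $\int_{\rm good}F_i\,dt+o(L)$.

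(c) *Long waves and released heat.* By (20) and (21), the terms with $b^<$ and $Y$ contribute at most a constant times
$$Q^{2\sigma}t_*+\int dt\,P^{1/2}\int dk\,|\hat b|\,\min(|k|^\sigma,g^{-\sigma})\,\min(t_*,1/K).$$
Here we used $1/K\le t_*$ for $|k|>Q$. The first term is $O(\varepsilon^{2\sigma}L\zeta_L)$, with a constant independent of $\varepsilon$.

By (15), the inner integral is always $O(\ln L)$. At good times it is also
$$\lesssim g^{-\sigma}t_*^{\sigma/(1+2\sigma)}\lesssim L^{\eta-\sigma^2/3}\ln L .$$
By (16), the second term is $o(L)$.

(d) *The nonlinear term.* We have $|\langle\chi_i',\theta\rangle|\le\Lambda P^{1/2}$, where $\Lambda^2=\int_{|k|>Q}k^2|\hat b|^2K^{-3}dk$. The function $w=|k||\hat b|^2/K$ is bounded on $(0,1]$, and
$$Q^{4\sigma}\Lambda^2\lesssim Q^{4\sigma}+\int_Q^1(Q/k)^{4\sigma}\,w\,\frac{dk}k .$$
The right side is bounded. If $\zeta(0)<\infty$, it tends to zero by dominated convergence. Whether or not $\zeta(0)$ is finite, we therefore have $Q^{2\sigma}\Lambda=o(\zeta_L)$, and this term contributes $O(\Lambda L^{1-\sigma})=o(L\zeta_L)$. The same two cases show that $\zeta(Q)/\zeta_L\to1$.

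(e) *Boundary terms.* We have $|\langle\chi_i,\Psi\rangle|\lesssim1/Q$ and
$$|\langle\chi_i,\theta\rangle|\le\|\chi\|_2\|\theta\|_2\lesssim Q^{-1/2-\sigma}L^{(1-\sigma)/2}=O(L^{3/4}).$$
There are boundedly many such terms, so they contribute $o(L)$.

*Step 5: the limit.* Let $X_i(s)=x_i(\zeta_LL^{1+\sigma}s)/L$, and send $\varepsilon\to0$ slowly with $L$. By (19), $L^\sigma F_i=f_i(X)+o(1)$ at good times. Step 4 gives, uniformly in $s_1<s_2$,
$$X_i(s_2)-X_i(s_1)=(1+o(1))\int_{[s_1,s_2]\cap{\rm good}}f_i(X)\,ds+o(1).\tag{23}$$
The bad set has vanishing measure in $s$. Gronwall's inequality therefore gives $X\to\xi$ up to any time before the first collision.

Consider the time at which the colliding pair $(i,i+1)$ of $\xi$ has a small gap $\delta'$. While the gap is below $2\delta'$, we have $f_i-f_{i+1}\gtrsim\delta'^{-\sigma}$, and $f_i+f_{i+1}$ and all other forces are bounded.

By (23), the gap of $X$ cannot rise above $\delta'+o(1)$, and it vanishes within a time $O(\delta'^{1+\sigma})+o(1)$. Meanwhile every wall moves by $O(\delta')+o(1)$. Letting $L\to\infty$ and then $\delta'\to0$ carries the convergence past the collision.

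We repeat this for each collision. The convergence also shows that the early stopping never occurs. ∎

## 6. Discussion

Within hydrodynamics, the conserved energy acts on the walls as a brake. Step 4(c) shows that on the chain the heat released by annihilations does not affect the trajectories at leading order. The slowing comes from moving the entropy cloud over lengths up to $L^{1/2}$. Heat never has to diffuse across a whole domain, which is why a time $L^2$ does not arise.

The two ensembles do have different growth laws, but not the ones proposed in [6]. Under the scaling hypothesis, the chain has $z=1+\sigma$ for both transport laws in the literature, with a logarithmic correction for $\sigma<1/2$ under (6). With Fourier's law, the exponent locks at $z=3/2$ for all $\sigma<1/2$. Since $z<2$ in every case, the theory predicts that the late-time slope measured in [6] is not asymptotic.

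We have not proved (2)–(3) from Hamilton's equations, and we do not explain the fitted slopes of [6], including the early-time law. Theorem 1 concerns spherical droplets, and Theorem 2 a fixed number of walls. Lattice anisotropy and noise are left out. For noise we offer only an estimate: the mean temperature over a length $\ell$ fluctuates by $\ell^{-d/2}$, which is small compared with the cloud $\ell^{-\sigma}$ when $\sigma<d/2$.

The most direct test would be a two-dimensional droplet with $\sigma<1/2$. Its half-life should grow as $L^{3/2}$ in isolation and as $L^{1+\sigma}$ with a bath. Since $\lambda$ vanishes as $T\to0$, the effect should be sought at temperatures that are a sizeable fraction of $T_c$.

## References

1. B. P. Lee and J. L. Cardy, Phys. Rev. E **48**, 2452 (1993).
2. A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994); A. D. Rutenberg and A. J. Bray, arXiv:cond-mat/9404046.
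3. F. Corberi, E. Lippiello and P. Politi, arXiv:1902.06142.
4. H. Christiansen, S. Majumder and W. Janke, Phys. Rev. E **99**, 011301 (2019).
5. E. Hasani and S. Patrizi, arXiv:2511.04818.
6. F. Staniscia, R. Bachelard, T. Dauxois and G. De Ninno, arXiv:1901.01756.
7. A. Umantsev, *Thermal drag of the antiphase domain boundary motion*, MRS Proceedings (1998); J. Chem. Phys. **116**, 4252 (2002).
8. V. Démery and D. S. Dean, arXiv:0912.2904 and arXiv:1004.0132.
9. B. Yurke, A. N. Pargellis, T. Kovacs and D. A. Huse, Phys. Rev. E **47**, 1525 (1993).
10. Z. Fan and G.-W. Chern, arXiv:2612.29195.
11. O. Penrose and P. C. Fife, Physica D **43**, 44 (1990).
12. D. Polder and M. Van Hove, Phys. Rev. B **4**, 3303 (1971).
13. H. Nishikawa and K. Saito, arXiv:2502.10139.
14. S. Iubini, S. Lepri and S. Ruffo, arXiv:2112.02046.
15. R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).
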